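# The Morse index of Sacks–Uhlenbeck sequences in an arbitrary target

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upper semicontinuity of index plus nullity along bubbling Sacks–Uhlenbeck sequences is known for round spheres and homogeneous targets. We settle the problem for arbitrary closed targets. The inequality is false in general: at bounded energy the index can grow like $(\alpha-1)^{-1/2}$, and this rate is optimal. It becomes true once one adds the indices of the geodesics traced by the necks. We assume neither the energy identity nor a bound on the neck lengths.

## 1. The problem and the results

Let $(\Sigma,g)$ be a closed connected surface and $N\subset\mathbb R^\ell$ a closed Riemannian $n$-manifold. An *$\alpha$-harmonic map* is a smooth critical point of
$$E_\alpha(u)=\int_\Sigma(1+|du|^2)^\alpha .$$
With $W=(1+|du|^2)^{\alpha-1}$ and $A$ the second fundamental form of $N$, it solves
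$$\operatorname{div}(W\nabla u)=W A_u(\nabla u,\nabla u).\tag{1}$$
Its Hessian, divided by $2\alpha$, is the form on $H^1(u^*TN)$ given by
$$Q_u(V)=\int_\Sigma W\Big(|\nabla V|^2-\sum_i\mathrm{Rm}(V,\partial_iu,\partial_iu,V)+2(\alpha-1)\frac{\langle\nabla V,du\rangle^2}{1+|du|^2}\Big).\tag{2}$$
For harmonic maps we use (2) with $\alpha=1$.

For a quadratic form $q$, let $\operatorname{ind}q$ be its index and $\operatorname{ind}_0q$ its index plus nullity. Our forms are compact perturbations of coercive forms. Hence $\operatorname{ind}_0q$ is the least codimension of a subspace on which $q$ is positive definite.

Let $\alpha_k>1$ tend to $1$, and let $u_k$ be $\alpha_k$-harmonic with $E_{\alpha_k}(u_k)\le\Lambda$. A subsequence converges to a finite collection of harmonic maps $u_v$, the weak limit and its bubbles. The **Morse index stability problem** asks whether
$$\limsup_k\operatorname{ind}_0(u_k)\le\sum_v\operatorname{ind}_0(u_v).\tag{3}$$
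Such an inequality is what carries the lower index bounds of min-max theory to the limit.

### Previously known results

References are from memory; I could not search the literature.

* For harmonic maps on a fixed surface, upper semicontinuity is due to Yin [Y], Da Lio–Gianocca–Rivière [DGR] and Hirsch–Lamm [HL]. Michelat [M] treats biharmonic maps.
* For Sacks–Uhlenbeck sequences, (3) was proved for round spheres by Da Lio–Rivière–Schlagenhauf [DRS] and for homogeneous targets by Schlagenhauf [S]. In these cases the necks shrink to points. These are the best results on (3) that I know.
* For general targets, necks can converge to geodesics (Chen–Tian [CT], Li–Wang [LW1]), and the energy identity can fail [LW2].
* Li–Liu–Wang [LLW] proved the energy identity when $\mathrm{Ric}_N>0$ and the indices are bounded.

### Bubble trees

We use the standard bubble decomposition ([SU]; see also [P], [LW1]), which does not require the energy identity. Fix conformal charts $g=e^{2\psi}|dx|^2$ at the concentration points.

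Along a subsequence there is a finite tree with root $o$ as follows. Each vertex $v\neq o$ has a parent $\hat v$, a centre $x_v=x_{v,k}$ and a scale $r_v=r_{v,k}$. We put $r_o=1$, and $r_v/r_{\hat v}\to0$.

**(B1)** We have $u_k\to u_o$ and $u_k(x_v+r_v\,\cdot)\to u_v$ in $C^1_{\rm loc}$ away from finitely many *nodes*. The limits are smooth harmonic maps on $\Sigma_o=\Sigma$ and $\Sigma_v=\mathbb C\cup\{\infty\}$. The nodes of $v$ are the limits of the rescaled centres of its children, together with $\infty$ if $v\ne o$. They are distinct.

**(B2)** If $v\neq o$ and $u_v$ is constant, then $v$ has at least two children. Such a vertex is a *ghost*. All other vertices, including the root, are *principal*.

**(B3)** Each edge $e=(\hat v,v)$ corresponds to a *neck* $\{R_0r_v\le|x-x_v|\le r_{\hat v}/R_0\}$, and
$$\lim_{R_0\to\infty}\limsup_k\ \sup_{\rm neck}|x-x_v|\,|\nabla u_k|=0 .$$

For large $R_0$, the complement of the necks has one *vertex piece* for each $v$. After rescaling, it converges to $\Sigma_v$ minus discs about the nodes.

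### New results

Proposition 4 below attaches to each neck a unit-speed geodesic $\gamma_{e,k}:[0,L_{e,k}]\to N$, which approximates $u_k$ along the whole neck. Pass to a subsequence with $L_{e,k}\to L_e\in[0,\infty]$. Call $e$ *long* if $L_e>0$ and *short* otherwise.

Delete the long edges from the tree. A remaining component consisting only of ghosts is a *junction*. Let $J$ be the number of junctions. Thus $J=0$ if there is only one bubble, or if all necks are short.

For a geodesic $\gamma:[0,L]\to N$, indices are taken with fixed endpoints. Let $\gamma^{+\delta}$ be its extension to $[-\delta,L+\delta]$. Let $\gamma^{-\delta}$ be its restriction to $[\delta,L-\delta]$, with both indices zero if $L\le2\delta$.

**Theorem 1.** *For every closed target $N$, every $\delta>0$ and all large $k$,*
$$\operatorname{ind}(u_k)\ \ge\ \sum_v\operatorname{ind}(u_v)+\sum_e\operatorname{ind}_0(\gamma_{e,k}^{-\delta}),$$
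$$\operatorname{ind}_0(u_k)\ \le\ \sum_v\operatorname{ind}_0(u_v)+nJ+\sum_e\operatorname{ind}(\gamma_{e,k}^{+\delta}).$$
*The sums run over the principal vertices and the long necks.*

Each junction is therefore counted as one constant bubble, which has index $0$ and nullity $n$. If all necks are short, the second inequality is (3). Combined with the known no-neck property for their targets, this recovers the index theorems of [DRS] and [S].

**Corollary 2.**

**(a)** *If all $L_e$ are finite and $\gamma_{e,k}\to\gamma_e$, then for large $k$*
$$\sum_v\operatorname{ind}(u_v)+\sum_e\operatorname{ind}(\gamma_e)\le\operatorname{ind}(u_k)\le\operatorname{ind}_0(u_k)\le\sum_v\operatorname{ind}_0(u_v)+nJ+\sum_e\operatorname{ind}_0(\gamma_e).$$

**(b)** *There are $\alpha_0>1$ and $C$, depending on $\Sigma,N,\Lambda$, such that every $\alpha$-harmonic map with $1<\alpha\le\alpha_0$ and $E_\alpha(u)\le\Lambda$ satisfies $\operatorname{ind}_0(u)\le C(\alpha-1)^{-1/2}$.*

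**(c)** *If $\mathrm{Ric}_N>0$, the energy identity $\int|du_k|^2\to\sum_v\int|du_v|^2$ holds if and only if $\sqrt{\alpha_k-1}\,\operatorname{ind}(u_k)\to0$.*

Part (c) replaces the bounded-index hypothesis of [LLW] by a necessary and sufficient condition.

**Theorem 3.** *There is a metric on $S^{10}$ admitting bounded-energy Sacks–Uhlenbeck sequences $u_k:S^2\to S^{10}$ of each of the following kinds:*

1. $\operatorname{ind}(u_k)\ge c(\alpha_k-1)^{-1/2}$ *for some* $c>0$;
2. *the energy identity holds and* $\operatorname{ind}(u_k)\to\infty$.

*So (3) is false in general, even under the energy identity, and the exponent in Corollary 2(b) is optimal.*

### Method and credit

The starting point is the key idea of [M]. On a neck, every mode is summable over the scales except one radial mode. That mode is controlled by a Pohozaev identity, without a holomorphic Hopf differential. The resulting pointwise estimate is then inserted into the second variation, following [DGR]. Michelat suggests that this should be useful for Sacks–Uhlenbeck approximations.

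In [M] the radial mode is negligible. Here it survives, and the Pohozaev identity determines its size, as in [LW1]. The main new steps are to approximate a neck of any length by one exact geodesic, and to compare the two indices uniformly in the length. I also use three classical devices: Agmon's exponential weights, crossing forms as in Robbin–Salamon, and convexity of the squared distance. Theorem 3 adapts the idea of [LW2] of minimizing in varying homotopy classes.

**Conventions.** We usually omit $k$ and put $\nu=\sqrt{\alpha-1}$. Constants $c,C>0$ are independent of $k$. The constant $K>0$ bounds the absolute values of the sectional curvatures of $N$. We write $Q(V;\Omega)$ for the integral (2) over $\Omega$.

## 2. The necks

We first bound $W$. If $v\ne o$ has no children, then $u_v$ is nonconstant, so $du_v$ has finitely many zeros. Rescaling gives
$$\Lambda\ge\int_{B(x_v,r_v)}|du|^{2\alpha}\ge c\,r_v^{-2\nu^2}.$$
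By (B1) and (B3), $\sup|du|\le C/\min_vr_v$. The smallest scale belongs to a vertex without children. Hence
$$r_v^{-2\nu^2}\le C\ \text{ for all }v,\qquad 1\le W\le C.\tag{4}$$
Pass to a subsequence with $r_v^{-2\nu^2}\to\mu_v\in[1,\infty)$. For principal $v$, (B1) gives, in the rescaled coordinates,
$$W\to\mu_v\quad\text{locally uniformly off a finite subset of }\Sigma_v.\tag{5}$$

On a neck write $x=x_v+R_0^{-1}r_{\hat v}e^{-t+i\theta}$, with $(t,\theta)\in[0,T]\times S^1$. Then $T\to\infty$, and $\nu^2T\le C$ by (4). Derivatives on necks refer to the metric $dt^2+d\theta^2$. Put
$$d(t)=\min(t,T-t).$$

**Proposition 4.** *For a suitable fixed $R_0$ there is $\beta\in(0,1)$ with the following property. On each neck there are a function $w:[0,T]\to[1,C]$, a number $\kappa\in[0,1]$ and a unit-speed geodesic $\gamma$ such that, with*
$$\sigma(t)=\kappa\int_0^t w^{-1},\qquad \xi(t)=\gamma(\sigma(t)),$$
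*we have*
$$|u-\xi|+|\nabla u-\nabla\xi|+\kappa|W-w|\le Ce^{-\beta d}.\tag{6}$$

We define $L=L_{e,k}=\sigma(T)$ and $\gamma_{e,k}=\gamma|_{[0,L]}$.

*Proof.* Given $\varepsilon\in(0,1)$, choose $R_0$ so that $|\nabla u|\le\varepsilon$ on $[-1,T+1]\times S^1$ for large $k$. Until $\varepsilon$ is fixed below, constants are independent of $\varepsilon$.

Write $g=e^{2\phi}(dt^2+d\theta^2)$. Then $\phi=\phi_0(t)+O(e^{-t})$ in $C^1$, where $\phi_0'=-1$. Set
$$F(\phi,p)=(1+e^{-2\phi}|p|^2)^{\alpha-1}p .$$
By (4), for $|p|\le1$ and $\phi\ge\log r_v-C$,
$$\mathrm{Id}\le D_pF\le C\,\mathrm{Id},\qquad|\partial_\phi F|\le C.\tag{7}$$
Extend $A$ smoothly to $\mathbb R^\ell$ with compact support. Equation (1) reads $\operatorname{div}F=A_u(F,\nabla u)$, with $F=F(\phi,\nabla u)$.

Expanding the equation gives $|\Delta u|\le C\nu^2|\nabla^2u|+C$. In the $L^4$ Calderón–Zygmund estimate for a cutoff of $u$, the first term is absorbed. So $\nabla u$ is uniformly bounded in $C^{1/2}$ on $[0,T]\times S^1$.

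*Step 1: the angular modes decay.* Let $X=\partial_\theta u$. Differentiating the equation gives
$$\operatorname{div}(D_pF\,\nabla X+Y)=G,\qquad |Y|\le Ce^{-t},\quad |G|\le C\varepsilon(|X|+|\nabla X|+|Y|).$$
Let $0<\beta_0\le\frac12$. Put $\zeta=e^{\beta_0d}$ on $[0,T]$, and extend it affinely so that it vanishes at $-1$ and $T+1$. Let $\Xi=\|\zeta\nabla X\|_2$. Since $X$ has mean zero on each circle,
$$\|\zeta X\|_2\le\Xi,\qquad\|\zeta'X\|_2\le\beta_0\Xi+C.$$
Also $\|\zeta Y\|_2\le C$. Testing with $\zeta^2X$ therefore gives
$$\Xi^2\le C(\beta_0+\varepsilon)\Xi^2+C\Xi+C .$$
Fix $\beta_0$ small. Then $\Xi\le C$ for all small $\varepsilon$.

Let $\bar u(t)$ be the mean of $u$ over the circle, and put $H=\nabla u-\nabla\bar u$. Then $H$ has zero circle means and $\partial_\theta H=\nabla X$. So its $L^2$ norm on a unit cylinder at $t$ is $O(e^{-\beta_0d(t)})$. By the $C^{1/2}$ bound, this norm is at least $c|H(t,\theta)|^3$. With $\beta=\beta_0/3$ we obtain
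$$|u-\bar u|+|\nabla u-\nabla\bar u|\le Ce^{-\beta d}.\tag{8}$$

*Step 2: the radial mode follows a geodesic.* Put
$$w=(1+e^{-2\phi_0}|\bar u'|^2)^{\alpha-1},\qquad P=\frac1{2\pi}\int_{S^1}Wu_t\,d\theta .$$
By (7) and (8), $W\nabla u=w\nabla\bar u+O(e^{-\beta d})$. Averaging this relation and (1) gives
$$\bar u'=P/w+O(e^{-\beta d}),\qquad P'=A_{\bar u}(P,P)/w+O(e^{-\beta d}).$$
Let $(\xi,p)$ solve
$$\xi'=p/w,\qquad p'=A_\xi(p,p)/w,\qquad(\xi,p)(T/2)=(u,Wu_t)(T/2,0)\in TN.$$
In the time variable $\int dt/w$ this is the geodesic equation. Hence $\kappa=|p|\le C\varepsilon$ is constant, and $\xi=\gamma\circ\sigma$ for a unit-speed geodesic $\gamma$.

The function $m=\varepsilon|\bar u-\xi|+|P-p|$ satisfies
$$|m'|\le C_0\varepsilon m+Ce^{-\beta d},\qquad m(T/2)\le Ce^{-\beta T/2}.$$
Now fix $\varepsilon$ so small that $C_0\varepsilon\le\beta/2$ and $\kappa\le1$. Gronwall's inequality, applied from the middle towards each end, gives $m\le Ce^{-\beta d}$. Together with (8), this bounds the first two terms of (6).

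*Step 3: the weight.* Fix a small $c_0>0$. Where $e^{-\beta d}\ge c_0\kappa$, the bound on $\kappa|W-w|$ is trivial. Elsewhere, both $|\nabla u|$ and $|\bar u'|$ equal $(\kappa/w)(1+O(\kappa^{-1}e^{-\beta d}))$. The function $s\mapsto\log(1+e^{2s})$ is Lipschitz, so $|\log W-\log w|\le C\kappa^{-1}e^{-\beta d}$. ∎

**Lemma 5 (Pohozaev estimate).** *On every neck $\kappa\to0$, and*
$$c\nu T-o(1)\le L\le C\nu T+o(1).\tag{9}$$
*On short necks $\nu T\to0$. On long necks $c\nu\le\kappa\le C\nu$.*

*Proof.* In the chart $x$, put
$$S_{ij}=2\alpha W\,\partial_iu\cdot\partial_ju-W(e^{2\psi}+|\nabla u|^2)\delta_{ij}.$$
Then $\operatorname{tr}S=2W(\nu^2|\nabla u|^2-e^{2\psi})$. Multiplying (1) by $\partial_ju$ gives $\partial_iS_{ij}=\partial_j\psi\operatorname{tr}S$.

Pair this with $x-x_v$ and integrate over the disc $B_\rho(x_v)$ bounded by the circle $t=T/2$:
$$\int_{S^1}W\big((2\alpha-1)|u_t|^2-|u_\theta|^2\big)d\theta=2\nu^2\int_{B_\rho}(1+O(\rho))W|\nabla_xu|^2dx+O(\rho^2).$$
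Here $\rho\le e^{-T/2}$. The disc contains a nonconstant bubble, so the integral on the right lies between two positive constants. By (6),
$$\kappa^2\le C\nu^2+Ce^{-\beta T/2},\qquad\nu^2\le C\kappa^2+Ce^{-\beta T/2}.$$
Thus $\kappa\to0$. Since $c\kappa T\le L\le\kappa T$ and $Te^{-\beta T/4}\to0$, we get (9), and with it the claim for short necks. On a long neck (9) gives $T\ge c/\nu$. Hence $e^{-\beta T/2}=o(\nu^2)$, which proves the last claim. ∎

## 3. Comparing a long neck with its geodesic

Let $R$ be a continuous symmetric matrix function on $[a,b]$ with $|R|\le K$. Put $\lambda=2K+5$. For vector-valued $f\in H^1([a,b])$ define
$$I(f)=\int_a^b|f'|^2-\langle Rf,f\rangle,\qquad B(f)=|f(a)|^2+|f(b)|^2,$$
$$D(f)=\int_a^be^{-\lambda\operatorname{dist}(\sigma,\{a,b\})}\big(|f'|^2+|f|^2\big)d\sigma .$$

There is no uniform spectral gap as $b-a\to\infty$, so ordinary perturbation theory does not control the index. The next lemma replaces it.

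**Lemma 6.** *Let $M\ge0$ and $\eta=\frac1{16(M+2)^2}$. Whatever the length of $[a,b]$,*
$$\operatorname{ind}_0\big(I+(M+1)B-\eta D\big)\le\operatorname{ind}(I+MB),\tag{10}$$
$$\operatorname{ind}_0\big(I+(M+1)B\big)\le\operatorname{ind}(I+MB+\eta D).\tag{11}$$

*Proof.* In either case let $q_0$ be the form on the right. Put $\dot q=B-\eta D$ and $q_s=q_0+s\dot q$ for $0\le s\le1$. Then $q_1$ is the form on the left. Each $q_s$ can be written as
$$\int_a^b\big(\omega|f'|^2-\langle\tilde Rf,f\rangle\big)+mB(f),\qquad\tfrac12\le\omega\le\tfrac32,\quad|\tilde R|\le K+1,\quad0\le m\le M+1.$$

Let $0\ne f\in\ker q_s$ and put $z=\omega f'$. Then $f'=z/\omega$ and $z'=-\tilde Rf$, and $|z|=m|f|$ at both endpoints. Gronwall's inequality from the nearer endpoint gives
$$|f|+|z|\le(M+2)\,e^{(K+2)\operatorname{dist}(\sigma,\{a,b\})}B(f)^{1/2}.$$
Hence $B(f)>0$ and $D(f)\le8(M+2)^2B(f)$. So $\dot q$ is positive definite on $\ker q_s$.

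Fix $s$, and split $H^1=H_-\oplus H_0\oplus H_+$ into the negative, null and positive spectral subspaces of $q_s$. For $f_0\in H_0$, $f_+\in H_+$ and $r>0$,
$$q_{s+r}(f_0+f_+)\ge c\|f_+\|^2+r\big(c\|f_0\|^2-C\|f_0\|\|f_+\|-C\|f_+\|^2\big),$$
where the constants may depend on $q_s$. So for small $r$, the form $q_{s+r}$ is positive definite on $H_0\oplus H_+$. In the same way, $q_{s-r}$ is negative definite on $H_-\oplus H_0$. Thus
$$\operatorname{ind}_0q_{s+r}\le\operatorname{ind}q_s,\qquad\operatorname{ind}_0q_s\le\operatorname{ind}q_{s-r}$$
for all small $r>0$. By compactness of $[0,1]$, finitely many of these inequalities chain together to give $\operatorname{ind}_0q_1\le\operatorname{ind}q_0$. ∎

Now consider a long neck, with coordinates $(\sigma,\theta)$. Choose a parallel orthonormal frame $e_1=\gamma',e_2,\dots,e_n$ along $\gamma$. Put $R_{ij}=\mathrm{Rm}(e_i,\gamma',\gamma',e_j)$, so that $I$ is the index form of $\gamma$. Since $\sigma'\le\kappa$,
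$$d\ge\kappa^{-1}\min(\sigma,L-\sigma).\tag{12}$$

Fix $h>0$. On $\{h\le\sigma\le L-h\}$, the point $u$ is close to $\xi$ for large $k$. Parallel transport along the short geodesic from $\xi$ to $u$ turns $(e_i)$ into an orthonormal frame $(\tilde e_i)$ of $u^*TN$. Write $V=\sum f^i\tilde e_i$, and let $\bar f(\sigma)$ be the circle mean of $f$.

**Lemma 7.** *Fix $h>0$ and $\eta\in(0,1)$. For large $k$, the following holds on every $Z=\{a\le\sigma\le b\}$ with $[a,b]\subset[h,L-h]$. For all $V$,*
$$Q(V;Z)\ge2\pi\kappa\,(I-\eta D)(\bar f)+\kappa\int_Z|f-\bar f|^2d\sigma d\theta.\tag{13}$$
*If $f=f(\sigma)$ and $f^1=0$, then*
$$Q(V;Z)\le2\pi\kappa\,(I+\eta D)(f).\tag{14}$$

*Proof.* The covariant derivative $\nabla\tilde e_i$ depends smoothly on $(u,\nabla u,\xi,\xi',e_i)$. It vanishes when $(u,\nabla u)=(\xi,\nabla\xi)$. Hence $|\nabla\tilde e_i|\le Ce^{-\beta d}$.

By (6), the first two terms of (2) therefore have the following density with respect to $dt\,d\theta$:
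$$w\big(|f_t|^2+|f_\theta|^2-(\kappa/w)^2\langle Rf,f\rangle\big)+O(\kappa^{-1}e^{-\beta d})(|\nabla f|^2+|f|^2).$$
The third term has density
$$2\nu^2W\frac{\langle\nabla V,\nabla u\rangle^2}{e^{2\phi}+|\nabla u|^2}\ge0 .$$
On $Z$ we have $|\nabla u|\ge c\kappa$, and $\langle\tilde e_i,\nabla u\rangle=O(e^{-\beta d})$ for $i\ge2$. So if $f^1=0$, the third term is $O(\kappa^{-2}e^{-\beta d})(|\nabla f|^2+|f|^2)$.

Substitute $dt=(w/\kappa)d\sigma$. The main term becomes
$$\kappa\int_Z\big(|f_\sigma|^2+(w/\kappa)^2|f_\theta|^2-\langle Rf,f\rangle\big)d\sigma d\theta ,$$
and the errors are at most
$$\kappa\int_ZC\kappa^{-4}e^{-\beta d}\big(|f_\sigma|^2+|f_\theta|^2+|f|^2\big)d\sigma d\theta .$$
By (12) and $\kappa\to0$, for large $k$ we have on $Z$
$$C\kappa^{-4}e^{-\beta d}\le\eta e^{-\lambda\min(\sigma,L-\sigma)}\le\eta e^{-\lambda\operatorname{dist}(\sigma,\{a,b\})}.$$
This proves (14).

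For (13), drop the third term of (2). The main term and the error bound both split under $f=\bar f+(f-\bar f)$. By Wirtinger's inequality, the part $f-\bar f$ contributes at least $\kappa(\kappa^{-2}-K-2)\int_Z|f-\bar f|^2$. ∎

## 4. Proof of the lower bound in Theorem 1

By monotonicity in $\delta$, we may assume $4\delta<L_e$ for all long necks.

*Principal vertices.* Points have zero capacity. So there is a space of smooth sections of dimension $\operatorname{ind}(u_v)$, supported away from the nodes, on which $Q_{u_v}$ is negative definite. Project these sections onto $T_{u_k}N$ in the rescaled coordinates. By (B1), (4) and (5), the resulting forms converge to $\mu_vQ_{u_v}$. They are therefore negative definite for large $k$.

*Long necks.* Take $[a,b]=[\delta,L-\delta]$ and $M=4/\delta+(K+1)\delta$, with $\eta$ as in Lemma 6. Consider only normal fields, $f^1=0$. The tangential component decouples and does not contribute to $\operatorname{ind}_0(\gamma_{e,k}^{-\delta})$. Since $B$ vanishes on $H_0^1$, (11) gives
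$$\operatorname{ind}_0(\gamma_{e,k}^{-\delta})\le\operatorname{ind}_0(I+(M+1)B)\le\operatorname{ind}(I+MB+\eta D).$$

Extend $f$ affinely to zero over $[\delta/2,\delta]$ and $[L-\delta,L-\delta/2]$, and by zero beyond. Applying (14) on the three intervals gives
$$Q(V)\le2\pi\kappa\,(I+MB+\eta D)(f).$$
So the neck supports a negative space of dimension at least $\operatorname{ind}_0(\gamma_{e,k}^{-\delta})$.

By (12), all the spaces constructed have disjoint supports for large $k$. Their dimensions add. ∎

## 5. Proof of the upper bound in Theorem 1

Put $M=1/\delta+K\delta$, with $\eta$ as in Lemma 6. We choose $h$ small, then $\tau$ large with $e^{-\beta\tau}\le h$, and then $k$ large.

Cut $\Sigma$ along two families of circles.

* **Type a:** the circle at $t$-distance $\tau$ from each neck end that adjoins a principal vertex.
* **Type b:** the circles $\sigma=h$ and $\sigma=L-h$ on each long neck.

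This produces an enlarged piece $\Sigma_{v,k}^\tau$ for each principal vertex, and a *core* $Z_e=\{h\le\sigma\le L-h\}$ for each long neck. We call the remaining components *connectors*.

A connector is a union of boundedly many neck segments and ghost pieces. Exactly $J$ connectors have no boundary circle of type a, one for each junction.

For a neck circle $\Gamma$, put $y_\Gamma=(\int_\Gamma|V|^2d\theta)^{1/2}$.

### Step 1: connectors

The constants in this step are independent of $h$ and $\tau$. Let $\Omega$ be a connector. We write $\sum_{\rm a}$ and $\sum_{\rm b}$ for sums over its boundary circles of each type.

We claim that $u(\Omega)$ has diameter at most $Ch$. Each neck segment in $\Omega$ has $\sigma$-length at most $h$, so (6) controls its part with $d\ge\tau$. On a ghost piece together with its collars of length $\tau$, the maps $u_k$ converge uniformly to a constant. This proves the claim.

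Fix $p\in u(\Omega)$. For small $h$, equation (1) gives
$$\operatorname{div}\big(W(u-p)\cdot\nabla u\big)\ge\tfrac12W|\nabla u|^2 .$$
Multiply by $|V|^2$, integrate by parts and use Young's inequality:
$$\int_\Omega W|\nabla u|^2|V|^2\le Ch^2\int_\Omega|\nabla V|^2+Ch\int_{\partial\Omega}|\nabla u||V|^2d\theta .$$
By (6), (12) and Lemma 5, we have $|\nabla u|\le Ce^{-\beta\tau}$ on circles of type a, and $|\nabla u|\le C\nu$ on circles of type b. Since $W\ge1$, for small $h$ we get
$$Q(V;\Omega)\ge\frac12\int_\Omega|\nabla V|^2-Ce^{-\beta\tau}\sum_{\rm a}y_\Gamma^2-Ch\nu\sum_{\rm b}y_\Gamma^2.\tag{15}$$

Next we compare the boundary values. By Lemma 5, each neck segment in $\Omega$ has $t$-length at most $Ch/\nu$. By Cauchy–Schwarz, the values of $y$ at its two ends differ by at most $C(h/\nu)^{1/2}\|\nabla V\|_{L^2(\Omega)}$.

On a rescaled ghost piece $G$, let $m_G$ be the mean of $|V|$. The Poincaré and trace inequalities for $|V|$ give
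$$|y_\Gamma-\sqrt{2\pi}\,m_G|\le C\|\nabla V\|_{L^2(G)}$$
for each boundary circle $\Gamma$ of $G$. Also $h/\nu\to\infty$. So if $\Omega$ has a circle of type a, chaining these estimates gives
$$\sum_{\rm b}y_\Gamma^2\le C\sum_{\rm a}y_\Gamma^2+\frac{Ch}\nu\int_\Omega|\nabla V|^2.\tag{16}$$

Suppose instead that $\Omega$ corresponds to a junction. Choose one ghost piece $G\subset\Omega$. On it, after rescaling, $u_k$ converges in $C^1$ to a point $p_0$. Let $\Pi$ be the orthogonal projection onto $T_{p_0}N$, and impose the $n$ linear conditions $\int_G\Pi V=0$. On $G$ we have
$$|V|\le2|\Pi V|,\qquad|d(\Pi V)|\le|\nabla V|+o(1)|V|.$$
The Poincaré inequality now gives $m_G\le C\|\nabla V\|_{L^2(G)}$. So (16) holds in this case too.

Combine (15) and (16), taking $h$ small and then $k$ so large that $\nu/h\le e^{-\beta\tau}$. On a subspace of codimension at most $nJ$, every connector satisfies
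$$Q(V;\Omega)\ge\frac14\int_\Omega|\nabla V|^2+\frac{c_1\nu}h\sum_{\rm b}y_\Gamma^2-C_1e^{-\beta\tau}\sum_{\rm a}y_\Gamma^2.$$
By Lemma 5 we can fix $h$ so small that $c_1\nu/h\ge(M+1)\kappa$ on every long neck. On this subspace,
$$Q(V)\ge\sum_vq_{v,k}(V)+\sum_eq_{e,k}(V)+\frac14\sum_\Omega\int_\Omega|\nabla V|^2,\tag{17}$$
where
$$q_{v,k}(V)=Q(V;\Sigma_{v,k}^\tau)-C_1e^{-\beta\tau}\sum_{\Gamma\subset\partial\Sigma_{v,k}^\tau}y_\Gamma^2,$$
$$q_{e,k}(V)=Q(V;Z_e)+(M+1)\kappa\sum_{\Gamma\subset\partial Z_e}y_\Gamma^2 .$$
We regard these as forms on all $H^1$ sections over the corresponding pieces.

### Step 2: cores

Take $[a,b]=[h,L-h]$. Since $y_\Gamma^2\ge2\pi|\bar f|^2$, (13) gives
$$q_{e,k}(V)\ge2\pi\kappa\big(I+(M+1)B-\eta D\big)(\bar f)+\kappa\int_{Z_e}|f-\bar f|^2 .$$
By (10), $\operatorname{ind}_0q_{e,k}\le\operatorname{ind}(I+MB)$.

Extend any $f\in H^1([a,b])$ affinely to zero over an interval of length $\delta$ at each end. The result is an admissible field along $\gamma_{e,k}^{+\delta}$, and its index form is at most $(I+MB)(f)$. Therefore
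$$\operatorname{ind}_0q_{e,k}\le\operatorname{ind}(\gamma_{e,k}^{+\delta}).\tag{18}$$

### Step 3: principal vertices

We show that, for $\tau$ large and then $k$ large,
$$\operatorname{ind}_0q_{v,k}\le\operatorname{ind}_0(u_v).\tag{19}$$

Give $\Sigma_v$ a smooth conformal metric. Let $U$ be the span of the eigensections of the Jacobi operator of $u_v$ with nonpositive eigenvalues. Then $\dim U=\operatorname{ind}_0(u_v)$. Let $\Sigma_v^\tau\subset\Sigma_v$ be the limit of the rescaled pieces $\Sigma_{v,k}^\tau$, and put
$$q^\tau(V)=\mu_vQ_{u_v}(V;\Sigma_v^\tau)-C_1e^{-\beta\tau}\sum_{\Gamma\subset\partial\Sigma_v^\tau}y_\Gamma^2 .$$

Near each node use cylindrical coordinates, with $t\in[0,\tau]$ increasing towards the node. The area element is $O(e^{-2t})dt\,d\theta$. The trace inequality at $t=0$ and Cauchy–Schwarz give
$$y_{\{t\}\times S^1}^2\le C(1+t)\|V\|_{H^1(\Sigma_v^\tau)}^2,\tag{20}$$
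with $C$ independent of $\tau$.

*Claim: for large $\tau$, $q^\tau(V)>0$ for every nonzero $V$ that is $L^2(\Sigma_v^\tau)$-orthogonal to $U$.*

Otherwise there are $\tau_j\to\infty$ and $V_j\perp U$ of unit $L^2$ norm with $q^{\tau_j}(V_j)\le0$. By (20) and $\tau_je^{-\beta\tau_j}\to0$, the $V_j$ are bounded in $H^1$ and the boundary terms tend to zero. By (20) again, no $L^2$ mass concentrates at the nodes.

A local weak limit $V$ belongs to $H^1(\Sigma_v)$, because points are removable. It has unit $L^2$ norm, is orthogonal to $U$, and satisfies $Q_{u_v}(V)\le0$. This contradicts the definition of $U$ and proves the claim.

Fix such a $\tau$. Identify the rescaled $\Sigma_{v,k}^\tau$ with $\Sigma_v^\tau$ by diffeomorphisms tending to the identity in $C^1$, and view sections as $\mathbb R^\ell$-valued maps.

If (19) fails for infinitely many $k$, there are $V_k\perp U$ of unit $L^2$ norm with $q_{v,k}(V_k)\le0$. By (4) they are bounded in $H^1$. A subsequence converges to a section $V$ of $u_v^*TN$, weakly in $H^1$ and strongly in $L^2$ of the domain and of its boundary. By (4) and (5),
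$$W^{1/2}\nabla V_k\rightharpoonup\mu_v^{1/2}\nabla V\quad\text{in }L^2 .$$
Dropping the nonnegative third term of (2), we obtain $q^\tau(V)\le0$, with $V\perp U$ and $\|V\|_{L^2}=1$. This contradicts the claim, so (19) holds.

### Step 4: conclusion

Impose the conditions of Step 1. Also require the restriction of $V$ to each core and each principal piece to lie in a positive subspace given by (18) or (19). The total codimension is at most
$$nJ+\sum_e\operatorname{ind}(\gamma_{e,k}^{+\delta})+\sum_v\operatorname{ind}_0(u_v).$$

Suppose such a $V$ has $Q(V)\le0$. By (17), it vanishes on the cores and principal pieces and is parallel on the connectors. Each connector borders a core or a principal piece, so $V=0$. Thus $Q$ is positive definite on this subspace, and Theorem 1 is proved. ∎

## 6. Proof of Corollary 2

**(a)** The Dirichlet eigenvalues of a geodesic depend continuously on its initial data and its length. So for small $\delta$ and large $k$,
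$$\operatorname{ind}_0(\gamma_{e,k}^{-\delta})\ge\operatorname{ind}(\gamma_e),\qquad\operatorname{ind}(\gamma_{e,k}^{+\delta})\le\operatorname{ind}_0(\gamma_e).$$
Apply Theorem 1.

**(b)** By comparison with $\int|f'|^2-K|f|^2$, a geodesic of length $L$ has index at most $n\sqrt K L/\pi$. Theorem 1, (9) and $\nu^2T\le C$ give
$$\operatorname{ind}_0(u_k)\le C\Big(1+\sum_eL_{e,k}\Big)\le C/\nu_k.\tag{21}$$
If (b) failed, there would be a sequence with $\alpha_k\to1$ and $\nu_k\operatorname{ind}_0(u_k)\to\infty$. A subsequence would contradict (21).

**(c)** By (6), the Dirichlet energy on the part $d\ge\tau$ of a neck is
$$2\pi\kappa^2\int_\tau^{T-\tau}w^{-2}dt+O(e^{-\beta\tau}).$$
The quantity $\kappa^2\int_0^Tw^{-2}$ is comparable to $\kappa L$. Use (B1) and Lemma 5, letting $k\to\infty$ and then $\tau\to\infty$. For any target we obtain:
$$\text{the energy identity holds}\iff\nu_k\sum_eL_{e,k}\to0.\tag{22}$$

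If $\mathrm{Ric}_N>0$, Myers' argument gives a length $L_0$ such that every geodesic of length $L_0$ has positive index. Subdividing the neck geodesics and applying Theorem 1 gives
$$\operatorname{ind}(u_k)\ge c\sum_eL_{e,k}-C.$$
Combine this with (21) and (22). ∎

## 7. Proof of Theorem 3

*Homotopy classes that force long necks.* Give $N_0=(S^1\times S^3)\#\mathbb{CP}^2$ any metric. Its universal cover is $\mathbb R\times S^3$ with one copy of $\mathbb{CP}^2$ attached for each integer.

Let $\Theta$ generate the deck group. Let $P_0$ be a projective line in one copy, and put $P_m=\Theta^mP_0$. These spheres are disjoint and have self-intersection $1$. Since the deck group $\mathbb Z$ acts cocompactly,
$$\operatorname{dist}(P_0,P_m)\ge cm-C .$$

Fix $p\in P_0$. Choose smooth degree-one maps $f_\pm:\mathbb C\cup\{\infty\}\to P_0$, with $f_+=p$ on $\{|z|\le1\}$ and $f_-=p$ on $\{|z|\ge1\}$. Define a Lipschitz map $f_m$ on the round $S^2$ as follows.

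* On $|z|\ge1$, it equals $f_+$.
* On $|z|\le e^{-m^2}$, it equals $\Theta^mf_-(e^{m^2}z)$.
* In between, it follows a path of length at most $Cm$ from $p$ to $\Theta^mp$, at constant speed in $\log|z|$.

Then $f_m$ represents $[P_0]+[P_m]$. The middle annulus has Dirichlet energy at most $2\pi(Cm)^2/m^2$, so $\int|df_m|^2\le C$. Also $|df_m|\le Ce^{m^2}$. Hence
$$E_\alpha(f_m)\le C\qquad\text{for }1<\alpha\le1+m^{-2}.$$

Take any $\alpha_m$ in this range. By [SU], for $\alpha>1$ close to $1$, every free homotopy class contains a smooth minimizer of $E_\alpha$. Let $u_m:S^2\to N_0$ minimize $E_{\alpha_m}$ in the class of the projection of $f_m$.

Some lift of $u_m$ is homotopic to $f_m$. It has intersection number $1$ with both $P_0$ and $P_m$, so it meets both. Its image therefore has diameter at least $cm-C$.

*Making the necks unstable.* Give $N_1=N_0\times S^1$ the metric
$$\Big(\frac{2+\cos s}3\Big)^2g_{N_0}+ds^2 .$$
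The slice $N_0\times\{0\}$ is totally geodesic. Along it, $\partial_s$ is parallel and every plane containing $\partial_s$ has curvature $1/3$. So the $u_m$ are $\alpha_m$-harmonic in $N_1$. Pass to a subsequence to which Theorem 1 applies.

By (B1) and (6), any two points of $S^2$ are joined by a path whose image has length at most $C+\sum_eL_{e,m}$. The diameter bound for the lift then gives
$$\sum_eL_{e,m}\ge cm-C.$$

By the choice of initial data in Proposition 4, the geodesics of the long necks lie in $N_0$. Along them, a field $\varphi\,\partial_s$ has index form $\int\varphi'^2-\varphi^2/3$. So a segment of length $L$ has index at least $L/(\pi\sqrt3)-1$. Theorem 1 now gives
$$\operatorname{ind}(u_m)\ge cm-C.\tag{23}$$

*Choosing the exponents.* With $\alpha_m=1+m^{-2}$, (23) gives a sequence of the first kind.

For the second kind, note that in a fixed homotopy class $\inf E_\alpha\to\inf E_1$ as $\alpha\downarrow1$, the infima being taken over smooth maps. So we can choose $\alpha_m$ so close to $1$ that
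$$\int(W-1)(1+|du_m|^2)=E_{\alpha_m}(u_m)-E_1(u_m)\le1/m .$$
By (5), $\mu_v=1$ for every nonconstant bubble. Every neck encloses such a bubble, so $\nu^2T\to0$ on every neck. By (9) and (22) the energy identity holds, while (23) shows that the index tends to infinity.

*Passing to a sphere.* Embed the $5$-manifold $N_1$ in $S^{10}$ by Whitney's theorem. On a tubular neighbourhood, choose a metric that induces the metric of $N_1$ and is invariant under the fibrewise map $-1$. Extend it to $S^{10}$, keeping it unchanged near $N_1$.

Then $N_1$ is the fixed set of a local isometry, so it is totally geodesic. The maps $u_m$ remain $\alpha_m$-harmonic, their energies and bubbles are unchanged, and their indices do not decrease. ∎
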